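\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{The redundant Powell generator, by pushing one point}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Scharlemann showed that one of Powell's five generators for the Goeritz
group of $S^3$ can be written in terms of three others. We derive this from
a single cancellation in the fundamental group of a surface. The argument
also gives an exact formula for the redundant generator.
\end{abstract}

\maketitle

Let $T\subset S^3$ be the boundary of a ball with $g\geq 3$ standard
unknotted handles $H_1,\dots,H_g$. The Goeritz group consists of the mapping
classes of $T$ that extend over both complementary handlebodies. Powell
\cite{Po} proposed five generators for it: $D_\omega$ gives $H_1$ a
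half-turn, $D_\eta$ permutes the handles cyclically, $D_{\eta_{12}}$
exchanges $H_1$ and $H_2$, $D_\nu$ carries $H_1$ around a meridian of $H_2$,
and $D_\theta$ slides one foot of $H_1$ over $H_2$. (A proof that they do
generate has recently been announced by Iguchi \cite{Ig}; it is not used
here.)

Freedman and Scharlemann \cite[Lemma 1.4]{FS} observed that
$(D_\theta D_\omega)^2$ carries $H_1$ around a longitude of $H_2$. By
dualising this, Scharlemann \cite{Sc1} showed that $D_\nu$ is redundant. His
proof follows four curves through four successive homeomorphisms in pictures,
compares the outcome with their images under a conjugate of $D_\nu$, and then
accounts for undetermined twists in the complementary pair of pants.

Here we follow one loop through one half-turn. Carrying $H_2$ around a foot
of $H_1$ amounts to carrying that foot around $H_2$. The foot can make this
circuit in two slides: out in front of $H_2$ and back over the top, then out
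over the top and back behind. The two trips over the top cancel. The
ingredients have appeared before. A slide is split into two slides in
\cite[Section 2]{FS}; Zupan \cite[Remark 2.7]{Zu} relates that splitting to
push maps and the lantern relation, as in \cite[Section 5.1.1]{FM}; and the
motion of a summand around a meridian is viewed as a slide (an eyeglass
twist) in \cite[Section 3]{Sc2}. We use none of these results, only the basic
properties of point-pushing recalled below.

\begin{figure}[ht!]
\centering
\begin{tikzpicture}[scale=0.95,
  mid/.style={thick,postaction={decorate},
  decoration={markings,mark=at position 0.52 with {\arrow{stealth}}}}]
  \draw[dashed] (-0.7,0) ellipse (3.3 and 2.3);
  \node at (-3.2,1.9) {$d$};
  \draw (-5,0) circle (0.35);
  \fill (-5,0) circle (0.06);
  \node at (-5,-0.65) {$q$};
  \draw (-3,0) circle (0.35);
  \fill (-3,0) circle (0.06);
  \node at (-3,-0.65) {$p$};
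  \node at (-3,0.6) {$m$};
  \fill[gray!30,rounded corners=7pt] (-0.65,-0.3) rectangle (1.25,0.3);
  \node at (0.3,-0.62) {$H_2$};
  \draw[mid] (-3,0) -- (-1.1,0);
  \node at (-1.9,0.28) {$v$};
  \draw[mid] (-1.1,0) -- (1.7,0);
  \node at (0.3,0.52) {$e$};
  \draw[mid] (-1.1,0) arc (180:360:1.4);
  \node at (0.3,-1.7) {$x$};
  \draw[mid] (1.7,0) arc (0:180:1.4);
  \node at (0.3,1.7) {$y$};
\end{tikzpicture}
\caption{The view from above, with only the feet of $H_1$ drawn. The circle
$c$ is $xy$, and $e$ runs over the top of $H_2$.}
\label{fig:notation}
\end{figure}

Figure \ref{fig:notation} fixes the notation. The feet of $H_1$ have centers
$p$ and $q$, and $m$ is the meridian around $p$. The circle $c$ encloses
$H_2$, and $d$ encloses $m$ and $c$. Write $t_m,t_c,t_d$ for the Dehn twists
that turn the inside of these circles once counterclockwise. Paths are read
from left to right, a bar denotes reversal, and maps are composed from right
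to left. As in \cite{Sc1}, let $D'_\omega$ and $D'_\nu$ be the conjugates of
$D_\omega$ and $D_\nu$ by $D_{\eta_{12}}$. The three moves that concern us
are then as follows.
\begin{itemize}
\item $D'_\omega$ turns $c$ and everything inside it counterclockwise through
$\pi$, tapering to the identity in a thin collar outside $c$. Thus
$(D'_\omega)^2=t_c$.
\item $D'_\nu$ turns the region between $m$ and $d$, with $H_2$ riding on it,
once counterclockwise around $m$. Thus $D'_\nu=t_d\,t_m^{-1}$.
\item $D_\theta$ slides the foot at $p$ over $H_2$ and back, along the loop
$\lambda=v\,e\,y\,\bar v$.
\end{itemize}
The choices made here are harmless. Reversing a direction, using the other
foot of $H_1$, passing on the other side of a handle, or letting $H_2$ spin
as it travels only inverts a move or multiplies it on the left and right by
powers of $D_\omega$ and $D'_\omega$. None of this affects whether $D_\nu$
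lies in $\langle D_\omega,D_{\eta_{12}},D_\theta\rangle$.

Let $S$ be the surface obtained from $T$ by removing the tube of $H_1$ and
filling in its feet, with $p$ and $q$ as marked points. All three moves can
be taken to be the identity on the tube, so they also act on $S$. For a loop
$\alpha$ in $S-q$ based at $p$, let $P(\alpha)$ be the mapping class of $S$
obtained by pushing $p$ along $\alpha$. It depends only on the homotopy class
of $\alpha$, and
\[
P(\alpha\beta)=P(\beta)P(\alpha),\qquad hP(\alpha)h^{-1}=P(h(\alpha))
\]
for any $h$ fixing $p$ and $q$. Pushing along the core of an annulus gives
opposite twists about its two boundary circles. (See \cite[Section 4.2]{FM}
for these facts.) So on $S$ we have $D_\theta=P(\lambda)$ and
$P(v\,c\,\bar v)=t_d\,t_c^{-1}$.

\begin{lemma}\label{lemma:cancel}
In $\pi_1(S-q,p)$ we have $D'_\omega(\lambda)\,\lambda=v\,c\,\bar v$.
\end{lemma}

\begin{proof}
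The half-turn reverses $e$, takes $y$ to $x$, and drags the end of $v$ along
$x$. Hence
\[
D'_\omega(\lambda)\,\lambda
=(vx)\,\bar e\,x\,(\bar x\bar v)\cdot v\,e\,y\,\bar v
=v\,xy\,\bar v. \qedhere
\]
\end{proof}

\begin{thm}
With the conventions above, $D'_\nu=(D_\theta D'_\omega)^2$. In particular,
$D_\nu$ lies in the subgroup generated by $D_\omega$, $D_{\eta_{12}}$ and
$D_\theta$.
\end{thm}

\begin{proof}
On $S$, where $t_m$ is trivial, Lemma \ref{lemma:cancel} gives
\[
(D_\theta D'_\omega)^2
=P(\lambda)\,P\bigl(D'_\omega(\lambda)\bigr)\,(D'_\omega)^2
=P(v\,c\,\bar v)\,t_c
=t_d
=D'_\nu .
\]
Capping a boundary circle with a once-marked disk kills only the powers of
the twist about that circle \cite[Proposition 3.19]{FM}, and both ends of the
tube are parallel to $m$. So on $T$ the two sides differ by some $t_m^n$,
which is then a Goeritz element. The longitude of $H_1$ bounds a disk in the
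outer handlebody, so its image under $t_m^n$ does too. But that image has
linking number $\pm n$ with the core circle of $H_1$, which lies in the inner
handlebody. Therefore $n=0$.
\end{proof}

\end{document}
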